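\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm,geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\bm{\beta}}
\newcommand{\X}{\bm{X}}
\newcommand{\x}{\bm{x}}
\newcommand{\z}{\bm{z}}
\newcommand{\w}{\bm{\omega}}
\newcommand{\et}{\bm{\eta}}
\newcommand{\Om}{\bm{\Omega}}
\newcommand{\Sg}{\bm{\Sigma}}
\newcommand{\Q}{\bm{Q}}
\newcommand{\D}{\bm{D}}
\newcommand{\I}{\bm{I}}
\newcommand{\W}{\bm{W}}
\newcommand{\Sw}{\bm{S}_{\bm{\omega}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
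\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}

\title{Mixing time of the P\'olya-Gamma Gibbs sampler for Bayesian
logistic regression with an arbitrary design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The P\'olya-Gamma Gibbs sampler is a standard tool for Bayesian logistic
regression. It is known to be geometrically ergodic, but this does not say
how fast it is on a given data set. We determine its mixing time from a warm
start, up to logarithmic factors, for every design matrix, every response
vector and every flat or normal prior that gives a proper posterior. If there
are $p$ coefficients and $1-1/\tau$ is the largest lag-one autocorrelation of a
linear combination of them, then the mixing time lies between $c\tau$ and
$C\tau\log^2(2p\tau)$, with universal constants. A factor $\log p$ is
unavoidable. Up to logarithms, $\tau$ is an explicit function of the first two
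posterior moments of the linear predictors, and it controls the variance in the
central limit theorem for every function with bounded kurtosis. We also bound
the spectral gap. With a flat prior and Gaussian covariates, the gap stays away
from zero as $n$ and $p$ grow proportionally anywhere below the separation
threshold.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider $n$ binary responses $y_1,\dots,y_n$, each recorded with a vector
$\x_i\in\R^p$ of covariates. The logistic regression model treats the responses
as independent with success probabilities $F(\eta_i)$, where $\eta_i=\x_i^T\B$
is the linear predictor and $F(t)=1/(1+e^{-t})$. We give $\B$ a prior density
proportional to $\exp\{-(\B-\bm b)^T\Q(\B-\bm b)/2\}$, with $\Q$ positive
semidefinite. Thus $\Q=\bm 0$ is the flat prior and a nonsingular $\Q$ is a
normal prior. With $\z_i=(2y_i-1)\x_i$, the posterior density is
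\begin{equation}
\label{eq:post}
\pi(\B)\propto e^{-U(\B)},\qquad
U(\B)=\sum_{i=1}^n\log\big(1+e^{-\z_i^T\B}\big)+\tfrac12(\B-\bm b)^T\Q(\B-\bm b).
\end{equation}
Our only standing assumption is that \eqref{eq:post} is proper. For the flat
prior this means that the design matrix $\X$, whose rows are the $\x_i^T$, has
rank $p$ and that the data are not separated \citep{chen2001}.

\citet{polson2013} (PS\&W) explore \eqref{eq:post} by a data augmentation (DA)
algorithm with latent variables $\w=(\omega_1,\dots,\omega_n)$. Put
$\Om=\mathrm{diag}(\w)$, $\kappa_i=y_i-1/2$ and $\Sw=(\X^T\Om\X+\Q)^{-1}$.

\medskip\hrule\smallskip
\noindent\textbf{One iteration of the P\'olya-Gamma Gibbs sampler}
\begin{enumerate}
\item Given $\B$, generate independent variables
$\omega_i\sim\mathrm{PG}(1,|\eta_i|)$, $i=1,\dots,n$.
\item Given $\w$, generate the next value of $\B$ from
$N\big(\Sw(\X^T\bm\kappa+\Q\bm b),\,\Sw\big)$.
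\end{enumerate}
\hrule\medskip

The qualitative behavior of this chain is well understood. It is uniformly
ergodic under a normal prior (\citealp{choi2013}; see also
\citealp{brown2026}). Under the flat prior, \citet{choi2017} treated one-way
layouts, and \citet{wang2018} proved geometric ergodicity for every design with
a proper posterior. Central limit theorems (CLTs) follow, but these results do
not tell a user whether ten iterations are needed or ten million.

Quantitative results are fewer. \citet{johndrow2019} showed that the chain is
slow for an intercept-only model with very imbalanced responses. The best
general upper bound that we know is due to \citet{lee2024}: under a normal
prior, the mixing time from a warm start is $O(1+\|\X\|^2\|\Q^{-1}\|)$. This
bound ignores the responses, and it is infinite for the flat prior.
\citet{ascolani2026} obtained a similar bound for the probit sampler of
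\citet{albert1993}, whose behavior for large $n$ or large $p$ had been studied
by \citet{qin2019}.

In practice a DA algorithm is judged by the autocorrelations of the simulated
coefficients. The largest lag-one autocorrelation $\gamma$ of a linear
combination of them is the Bayesian \emph{fraction of missing information}
\citep{liu1994,lwk1994}, and it is a standard criterion for comparing
augmentation schemes \citep{vandyk2001}. For jointly normal targets, $\gamma$ is
exactly the rate of convergence \citep{amit1991}. In general it is only a lower
bound on that rate, since a nonlinear function may relax much more slowly than
all linear ones.

We prove that for PS\&W's sampler this criterion gives the right answer on every
data set. The mixing time from a warm start equals $\tau=1/(1-\gamma)$ up to
logarithmic factors in $p$ and $\tau$, with no other dependence on $n$, $p$, the
data or the prior (Theorem~\ref{thm:main}). The same quantity controls the CLT
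variances (Theorem~\ref{thm:clt}). We also give dimension-free bounds on the
spectral gap, which make the theorem of \citet{wang2018} quantitative
(Theorem~\ref{thm:gap}).

The main difficulty is that the size of a step depends on the current position.
The precision $\omega_i$ is typically of order $1/(1+|\eta_i|)$, so the chain
slows down near each of the $n$ hyperplanes $\eta_i=0$. Replacing the local step
size by the smallest one can cost a factor $\max_iE|\eta_i|$, which is large
precisely when the data are nearly separated or the prior is vague. We avoid
this loss through a weighted Poincar\'e inequality whose weights degenerate
along arbitrarily many hyperplanes. It rests on a dimension-free trace
inequality (Lemma~\ref{lem:trace}). \citet{kolesnikov2016} study related
weights under monotonicity or curvature assumptions, which are not available
here.

Several of our tools are borrowed. The idea of exploiting the smoothness of the
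law of $\w$ in $\B$ comes from \citet{lee2024}. We use Bochner's identity and
duality as in \citet{cordero2004} and \citet{klartag2009}, the Gaussian
localization of \citet{eldan2013}, and weak Poincar\'e inequalities as in
\citet{rockner2001} and \citet{andrieu2022}. We also use the recently proved
Kannan-Lov\'asz-Simonovits (KLS) conjecture, but only to save one logarithm.

Section~\ref{sec:sampler} introduces the quantities that measure the speed of
the sampler. Section~\ref{sec:main} states and proves the three theorems and
shows what cannot be improved in them. Section~\ref{sec:regimes} computes the
rates in three statistical regimes, and Section~\ref{sec:summary} concludes. The
auxiliary inequalities are proved in the appendix.

\section{The sampler and its fraction of missing information}
\label{sec:sampler}

Let $f_0$ be the $\mathrm{PG}(1,0)$ density. The $\mathrm{PG}(1,|\eta|)$ density
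is $\cosh(\eta/2)e^{-\eta^2\omega/2}f_0(\omega)$, and its Laplace transform is
\begin{equation}
\label{eq:laplace}
E(e^{-t\omega}\mid\eta)=\frac{\cosh(\eta/2)}{\cosh\big(\sqrt{\eta^2+2t}/2\big)},
\qquad t\ge0.
\end{equation}
The two steps of the sampler draw from the two conditional distributions of a
joint law for $(\B,\w)$ whose $\B$-marginal is $\pi$ \citep{polson2013}. Unless
we say otherwise, expectations refer to this joint law. We write $|\cdot|$ for
the Euclidean norm, $\|\cdot\|$ for the operator norm, $\osc f=\sup f-\inf f$,
and $c,C$ for positive universal constants that may change from line to line.
Observations with $\x_i=\bm 0$ have no effect and are discarded.

The Markov operator of the $\B$-chain is $Pf=E[E(f\mid\w)\mid\B]$. It is a
self-adjoint, positive semidefinite contraction of $L^2(\pi)$, with Dirichlet
form
\[
\cD(f)=E[f\,(f-Pf)]=E\Var(f\mid\w).
\]
The \emph{relaxation time}, or inverse spectral gap, and its restriction to
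linear functions are
\[
\trel=\sup_{f}\frac{\Var f}{\cD(f)},\qquad
\tau=\max_{\bm v\ne\bm 0}\frac{\Var(\bm v^T\B)}{\cD(\bm v^T\B)}
=\max_{\bm v\ne\bm 0}\frac{\bm v^T\Sg\bm v}{\bm v^T(E\Sw)\bm v},
\]
where $\Sg$ is the posterior covariance matrix of $\B$. The lag-one
autocorrelation of $f$ is $1-\cD(f)/\Var f$. Hence $\tau=1/(1-\gamma)$, with
$\gamma$ as in the introduction, and $1\le\tau\le\trel$.

Finally, let $m_i=1+E|\eta_i|$ and $\D=\mathrm{diag}(m_1,\dots,m_n)$, and define
\begin{equation}
\label{eq:K}
K=1+\big\|\D^{-1/2}\X\Sg\X^T\D^{-1/2}\big\|
=1+\Big\|\Sg^{1/2}\Big(\sum_{i=1}^n\frac{\x_i\x_i^T}{m_i}\Big)\Sg^{1/2}\Big\|.
\end{equation}
This number involves neither the latent variables nor the Markov chain. It
depends only on the covariance matrix and the absolute first moments of
$\et=\X\B$. All these quantities are unchanged by an invertible linear
reparametrization of $\B$.

\section{Mixing time of the P\'olya-Gamma Gibbs sampler}
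\label{sec:main}

A starting distribution $\nu$ is \emph{$M$-warm} if $\nu(A)\le M\pi(A)$ for all
Borel sets $A$. The mixing time $\tmix(M,\eps)$ is the least $k\ge1$ such that
$\|\nu P^k-\pi\|_{\mathrm{TV}}\le\eps$ for every $M$-warm $\nu$. Our main result
is the following.

\begin{theorem}
\label{thm:main}
Suppose that \eqref{eq:post} is proper. Then
\begin{equation}
\label{eq:lower}
K/9\le\tau\le256\,\tmix(2,1/8),
\end{equation}
and for all $M\ge1$ and $0<\eps\le1/2$,
\begin{equation}
\label{eq:upper}
\tmix(M,\eps)\le CK\log^2(pKM/\eps)\,\log(M/\eps).
\end{equation}
In particular, $\tau/256\le\tmix(2,1/8)\le C\tau\log^2(2p\tau)$ and
$K/9\le\tau\le CK\log^2(2pK)$.
\end{theorem}

\begin{remark}
The sample size does not appear in the bounds. Since
$\mathrm{PG}(n_i,|\eta_i|)$ is the law of a sum of $n_i$ independent
$\mathrm{PG}(1,|\eta_i|)$ variables, the theorem also covers PS\&W's sampler for
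binomial responses, by repeating rows of $\X$.
\end{remark}

\begin{remark}
The KLS theorem enters only through the constant $\psi$ in \eqref{eq:kls}. If
one uses the earlier bound $\psi\le C\log(2p)$ of \citet{klartag2023} instead,
the same proofs give the upper bounds of Theorems~\ref{thm:main}, \ref{thm:clt}
and~\ref{thm:gap}(a) with one more factor $\log(2p)$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1: the lower bounds.} Since
$\Om^{1/2}\X\Sw\X^T\Om^{1/2}\preceq\I$, we have
\begin{equation}
\label{eq:condvar}
\Var(\bm a^T\et\mid\w)\le\sum_{i=1}^na_i^2/\omega_i
\qquad\text{for all }\bm a\in\R^n.
\end{equation}
Lemma~\ref{lem:pg} then gives $\cD(\bm a^T\et)\le8\,\bm a^T\D\bm a$. So
$\bm a^T\X\Sg\X^T\bm a\le8\tau\,\bm a^T\D\bm a$, and $K\le1+8\tau\le9\tau$.

Next let $G$ be a linear function of $\B$ with variance one and $\cD(G)=1/\tau$.
It has a log-concave density, which is at most one by \eqref{eq:onedim}. So
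Lemma~\ref{lem:lower} applies with $a$ equal to the median of $G$, and
\eqref{eq:lower} follows.

\medskip\noindent
\textbf{Step 2: a weighted inequality for the posterior.} For a distribution
$\mu$ of $\B$ and a smooth bounded $H:\R^n\to\R$ with bounded gradient, put
\begin{equation}
\label{eq:energy}
\cE_\mu(H)=E_\mu\sum_{i=1}^n(1+|\eta_i|)\,\big(\partial_iH(\et)\big)^2 .
\end{equation}
We claim that for $0<\delta\le1/2$,
\begin{equation}
\label{eq:weak}
\Var H(\et)\le T\,\cE_\pi(H)+\delta\,(\osc H)^2,
\qquad T=T(\delta)=CK\log^2(pK/\delta).
\end{equation}
We reparametrize so that $\Sg=\I$. Then $\Var\eta_i=|\x_i|^2$, and \eqref{eq:K}
gives
\begin{equation}
\label{eq:normal}
\sum_i\frac{\x_i\x_i^T}{m_i}\preceq K\I,\qquad |\x_i|^2\le Km_i,\qquad
\sum_i\frac{|\x_i|^2}{m_i}\le pK.
\end{equation}
Let $L=C_0\psi\log(pK/\delta)$, where $\psi$ is the constant in \eqref{eq:kls}
and $C_0\ge2$ is a universal constant to be chosen. Let $\W=\B+\sqrt L\,\bm Z$,
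with $\bm Z\sim N(\bm 0,\I)$ independent of $\B$. The conditional law $\pi_{\W}$
of $\B$ given $\W$ has potential $U(\B)+|\B-\W|^2/(2L)$, whose Hessian is at
least $\I/L$. We will apply Lemma~\ref{lem:wpi} to $\pi_{\W}$. For this we must
show that the numbers $m_i(\W)=1+E(|\eta_i|\mid\W)$ are rarely much smaller than
the $m_i$.

Let $A_i=\{m_i(\W)<m_i/2\}$ and $q_i=\Pr(A_i)$. We bound $q_i$ in two ways.
First, $\Var|\eta_i|\le\Var\eta_i\le16m_i^2$ by \eqref{eq:onedim}. Suppose that
$q_i>0$ and $(2\psi/L)\log(1/q_i)\le1/128$. Then Lemma~\ref{lem:channel}(b)
gives $|E(1+|\eta_i|\mid A_i)-m_i|\le m_i/2$, which contradicts the definition
of $A_i$. Hence
\[
q_i\le e^{-L/(256\psi)}.
\]
Second, by the inequalities of Markov and Jensen, \eqref{eq:onedim} and
\eqref{eq:normal},
\[
q_i\le\frac{16\,E\big(|\eta_i|-E|\eta_i|\big)^4}{m_i^4}
\le\frac{C|\x_i|^4}{m_i^4}\le\frac{CK^2}{m_i^2}.
\]
The geometric mean of the two bounds is $q_i\le CKm_i^{-1}e^{-L/(512\psi)}$.
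Therefore $\Xi=\sum_i|\x_i|^21_{A_i}$ satisfies
\[
E\,\Xi\le CpK^2e^{-L/(512\psi)}\le\delta K
\]
once $C_0$ is large enough. Thus $\Pr(\Xi>K)\le\delta$. On the event
$\{\Xi\le K\}$, since $m_i(\W)\ge1$,
\[
\sum_i\frac{\x_i\x_i^T}{m_i(\W)}\preceq2\sum_i\frac{\x_i\x_i^T}{m_i}+\Xi\,\I
\preceq3K\I .
\]
On this event Lemma~\ref{lem:wpi}, with $\bm B=L\I$, yields
\[
\Var(H(\et)\mid\W)\le CKL\log(e+3KL)\,\cE_{\pi_{\W}}(H).
\]
Off this event we use $\Var(H(\et)\mid\W)\le(\osc H)^2/4$. As $L\ge\psi$,
Lemma~\ref{lem:channel}(a) gives $\Var H(\et)\le2E\Var(H(\et)\mid\W)$. Finally,
$E\,\cE_{\pi_{\W}}(H)=\cE_\pi(H)$, and both $L$ and $\log(e+3KL)$ are at most
$C\log(pK/\delta)$. This proves \eqref{eq:weak}.

\medskip\noindent
\textbf{Step 3: the upper bound.} Let $f$ be a bounded function of $\B$. Put
$g=E(f\mid\w)$ and define $H(\et)=E(g\mid\et)$ as in Lemma~\ref{lem:bessel}, so
that $Pf=H(\X\B)$ and $\osc H\le\osc f$. By that lemma,
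\begin{equation}
\label{eq:compare}
\cE_\pi(H)\le E\Var(g\mid\B)=\Var g-\Var Pf .
\end{equation}
Substituting in \eqref{eq:weak}, we obtain
\begin{equation}
\label{eq:onestep}
(1+T)\Var Pf\le T\Var g+\delta(\osc f)^2 .
\end{equation}
Now $\Var g\le\Var f$ and $\osc Pf\le\osc f$, so iteration gives
\begin{equation}
\label{eq:decay}
\Var P^kf\le e^{-k/(1+T)}\Var f+\delta(\osc f)^2 .
\end{equation}
If $\nu$ is $M$-warm, its density $f$ with respect to $\pi$ satisfies
$0\le f\le M$ and $\Var f\le M$. By reversibility $\nu P^k$ has density $P^kf$,
so $\|\nu P^k-\pi\|_{\mathrm{TV}}^2\le\frac14\Var P^kf$. With
$\delta=(\eps/M)^2$ and $k\ge(1+T)\log(M/\eps^2)$, \eqref{eq:decay} gives
$\Var P^kf\le2\eps^2$. This proves \eqref{eq:upper}. The last two assertions
follow from \eqref{eq:lower} and \eqref{eq:upper}.
\end{proof}

We turn to standard errors. Theorem~\ref{thm:gap} below shows that
$\trel<\infty$. Hence for $h\in L^2(\pi)$ the ergodic average of $h$ obeys a CLT
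\citep{roberts1997} with variance
\[
\sigma_h^2=\Var h+2\sum_{k\ge1}\Cov(h,P^kh).
\]
The ratio $\sigma_h^2/\Var h$ is the number of iterations per effectively
independent draw.

\begin{theorem}
\label{thm:clt}
Suppose that \eqref{eq:post} is proper. Every nonconstant $h\in L^4(\pi)$, with
kurtosis $\chi=E(h-Eh)^4/(\Var h)^2$, satisfies
\[
\sigma_h^2\le C\tau\log^3(2p\tau\chi)\Var h .
\]
Some nonzero linear function $h$ satisfies $\sigma_h^2\ge(2\tau-1)\Var h$.
\end{theorem}

\begin{proof}
Take $Eh=0$ and $\Var h=1$. Let $k\ge(1+T(\delta))\log(1/\delta)$. By
\eqref{eq:decay}, $\Var P^kf\le5\delta a^2$ whenever $|f|\le a$. We apply this to
$f=h1_{\{|h|\le a\}}$ with $a=(\chi/\delta)^{1/4}$, and use
$E(h-f)^2\le\chi/a^2$. This gives
\[
\Cov(h,P^kh)\le(\Var P^kh)^{1/2}\le a\sqrt{5\delta}+\sqrt\chi/a\le4(\chi\delta)^{1/4}.
\]
For $j\ge0$ choose $\delta=16^{-j-2}/\chi$. Then $\Cov(h,P^kh)\le2^{-j}$ for all
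$k\ge k_j$, where $k_j=\lceil CK(j+\log(2pK\chi))^3\rceil$. All the covariances
are at most one, so
\[
\sum_{k\ge1}\Cov(h,P^kh)\le k_0+\sum_{j\ge0}2^{-j}k_{j+1}\le CK\log^3(2pK\chi).
\]
Since $K\le9\tau$, the first claim follows. For the second, take a linear $h$
with lag-one autocorrelation $\gamma$. Its spectral measure lives on $[0,1)$ and
has mean $\gamma$, and $\sigma_h^2/\Var h$ is the integral of the convex function
$(1+\lambda)/(1-\lambda)$. Jensen's inequality gives
$\sigma_h^2/\Var h\ge(1+\gamma)/(1-\gamma)=2\tau-1$.
\end{proof}

The next theorem concerns the geometric rate itself. It applies to every start
$\nu$ with a density $f\in L^2(\pi)$, through
$\|\nu P^k-\pi\|_{\mathrm{TV}}\le\frac12(\Var f)^{1/2}(1-1/\trel)^k$.

\begin{theorem}
\label{thm:gap}
Suppose that \eqref{eq:post} is proper.
\begin{enumerate}
\item[(a)] $\tau\le\trel\le1+\frac{\psi}{4}\|\X\Sg\X^T\|\le C\tau\max_im_i$.
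\item[(b)] If $\Q$ is nonsingular, then $\trel\le CK_Q\log(2K_Q)$, where
$K_Q=1+\|\D^{-1/2}\X\Q^{-1}\X^T\D^{-1/2}\|$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $f,g,H$ be as in Step 3, with $Ef=0$. By \eqref{eq:kls} and
Lemma~\ref{lem:bessel},
\[
\Var Pf\le\psi E\big[\nabla H^T\X\Sg\X^T\nabla H\big]
\le\tfrac{\psi}{4}\|\X\Sg\X^T\|\,(\Var g-\Var Pf).
\]
So \eqref{eq:onestep} holds with $\delta=0$ and $T=\frac\psi4\|\X\Sg\X^T\|$. If
$\Q$ is nonsingular, then $\nabla^2U\succeq\Q$, and Lemma~\ref{lem:wpi} with
\eqref{eq:compare} gives \eqref{eq:onestep} with $\delta=0$ and
$T=CK_Q\log(2K_Q)$. In both cases we use
$\Var g=E(fPf)\le\|f\|_2\|Pf\|_2$ to get $\|Pf\|_2\le\frac{T}{1+T}\|f\|_2$.
Bounded functions are dense in $L^2(\pi)$, so $\trel\le1+T$. Finally,
$\|\X\Sg\X^T\|\le K\max_im_i\le9\tau\max_im_i$.
\end{proof}

Thus, when the $E|\eta_i|$ are bounded, the spectral gap is within a constant
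factor of $1-\gamma$ in every dimension. This is not true for all data sets, and
the logarithm in Theorem~\ref{thm:main} cannot be removed.

\begin{proposition}
\label{prop:sharp}
Under the flat prior, for every sufficiently large integer $s$:
\begin{enumerate}
\item[(a)] there is a data set with $p=2$, $\tau\le C$ and $\trel\ge cs$;
\item[(b)] there is a data set with $p=2\lceil e^{2s}\rceil$, $\tau\le C$ and
$\tmix(2,1/8)\ge c\log p$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Take $3s^2$ observations at $\x=(0,1)$, of which $2s^2$ are successes; one
success and one failure at $\x=(1/s,-s)$; and, as observation $n$, one success at
$\x=(1,0)$. Let $\pi_0$ be the posterior without observation $n$. Under $\pi_0$,
the variable $\zeta=\beta_1/s-s\beta_2$ is standard logistic and independent of
$\beta_2$, and $F(\beta_2)\sim\mathrm{Beta}(2s^2,s^2)$. So $\beta_2$ has mean
$\sum_{j=s^2}^{2s^2-1}1/j\in[1/2,1]$ and variance at most $3/s^2$. Consequently
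$\beta_1=s\zeta+s^2\beta_2$ has mean in $[s^2/2,s^2]$ and variance at most
$7s^2$.

For large $s$, the ratio $\pi/\pi_0\propto F(\beta_1)$ is at most $4$ everywhere
and at least $1/2$ on $\{\beta_1\ge0\}$. Hence variances under $\pi$ are at most
four times those under $\pi_0$, and $\pi(\beta_1\le s^2/4)\le C/s^2$.
Lemma~\ref{lem:pg} gives $E\omega_n\le C/s^2$ and $E\omega_i\le1/4$ for all $i$.
Matrix inversion is operator convex, so $E\Sw\succeq(\X^T(E\Om)\X)^{-1}$ and
\[
\tau\le\mathrm{tr}\big(\Sg\X^T(E\Om)\X\big)=\sum_i\Var(\eta_i)\,E\omega_i\le C.
\]

The $\pi_0$-density of $\beta_1$ is a mixture of translates of the density of
$s\zeta$, so its logarithm is $(1/s)$-Lipschitz. By Chebyshev's inequality it is
at least $c/s$ somewhere within $6s$ of the mean. Therefore the $\pi$-density of
$\beta_1$ varies by a bounded factor on $[0,2s]$, and $q=\pi(0\le\beta_1\le2s)$
satisfies $ce^{-s}\le q\le C/s^2$. Let $f=(1-|\beta_1-s|/s)_+$. Then
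$\Var f\ge cq$ for large $s$. Given $\w$, the variable $\beta_1$ is normal with
variance at most $1/\omega_n$, by \eqref{eq:condvar}. The Gaussian Poincar\'e
inequality and Lemma~\ref{lem:pg} give
\[
\cD(f)\le E\big[f'(\beta_1)^2/\omega_n\big]\le8(1+2s)\,q/s^2 .
\]
Thus $\cD(f)/\Var f\le C/s$, which proves (a).

(b) Take $N=\lceil e^{2s}\rceil$ copies of these data in a block diagonal design.
The blocks of $(\B,\w)$ are independent, so $\tau$ is unchanged. Let $G$ be the
standardized sum of the $N$ copies of $f$. Then $\cD(G)\le C/s$. By the
Berry-Esseen theorem, the distribution function of $G$ is within
$C(N\Var f)^{-1/2}\le Ce^{-s/2}$ of the standard normal one. So for large $s$,
Lemma~\ref{lem:lower} applies with $a=-0.1$ and gives
$\tmix(2,1/8)\ge cs\ge c'\log p$.
\end{proof}

\section{Rates in three regimes}
\label{sec:regimes}

The results above reduce the analysis of the Markov chain to estimates of
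posterior moments. We carry this out in three settings.

\paragraph{Flat prior in high dimension.}
Let $\x_1,\dots,\x_n$ be independent centered normal vectors with a common
nonsingular covariance matrix. Let the responses follow the logistic model with a
true coefficient $\B^*$ for which $\Var(\x_i^T\B^*)=\vartheta^2$ is fixed. Put
$V=(2Y-1)\xi$, where $\xi\sim N(0,1)$ and
$Y\mid\xi\sim\mathrm{Bernoulli}(F(\vartheta\xi))$. With $Z\sim N(0,1)$
independent of $V$, define
\[
\varrho_*=\min_{t\in\R}E(tV-Z)_+^2\le1/2 .
\]
\citet{candes2020} showed that if $p/n\to\varrho\in(\varrho_*,1)$, then the data
are separated with probability tending to one, so the flat prior gives an
improper posterior. Everywhere below this threshold the sampler is fast.

\begin{corollary}
\label{cor:flat}
Let $\Q=\bm 0$, $p\ge2$ and $p/n\to\varrho\in[0,\varrho_*)$. There is a finite
constant $C(\varrho,\vartheta)$ such that, with probability tending to one, the
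posterior is proper and $\trel\le C(\varrho,\vartheta)$.
\end{corollary}

\begin{proof}
By invariance we may assume that the covariates are standard normal and that
$\B^*$ lies along the first axis. We work on the event of
Lemma~\ref{lem:design}, with the constant $a$ given there. On it,
\[
an|\B|\le U(\B)\le n\log2+3n|\B| .
\]
So the posterior is proper, and $Ee^{an|\B|/2}\le2^n(6/a)^p\le(12/a)^n$. By
Jensen's inequality, $Ee^{\lambda|\B|}\le(12/a)^{2\lambda/a}$ for
$0\le\lambda\le an/2$. For any $\B$, at most $an$ indices have
$|\eta_i|>3|\B|/\sqrt a$, because $|\et|^2\le9n|\B|^2$. Since
$F'(t)\ge e^{-|t|}/4$, Lemma~\ref{lem:design}(ii) gives
\[
\nabla^2U(\B)=\sum_iF'(\eta_i)\,\x_i\x_i^T\succeq\frac{an}{4}\,e^{-3|\B|/\sqrt a}\,\I .
\]
By \eqref{eq:bl}, $n\|\Sg\|$ is bounded in terms of $a$ for large $n$. Hence so
is $\|\X\Sg\X^T\|$, and Theorem~\ref{thm:gap}(a) applies.
\end{proof}

\paragraph{Vague prior with more covariates than observations.}
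Here the data are separated and the prior scale $s$ sets the speed. The bound of
\citet{lee2024} is of order $s^2$. The true order is $s$, up to logarithms.

\begin{corollary}
\label{cor:vague}
Let $p\ge2n$. Let the pairs $(\x_i,y_i)$ be independent, with
$\x_i\sim N(\bm 0,\I/p)$ and any conditional law of $y_i$ given $\x_i$. Let the
prior be $N(\bm 0,s^2\I)$, where $s\ge1$ may depend on $n$. With probability
tending to one as $n\to\infty$,
\[
cs/\log n\le\tau\le\trel\le Cs\sqrt{\log n}\,\log(s\log n).
\]
\end{corollary}

\begin{proof}
By \eqref{eq:ds} we may assume that $c\I\preceq\X\X^T\preceq C\I$. Let $\pi_i$ be
the posterior without observation $i$, let $\pi_0=\pi$, and let $\bm b_i$ be the
mean of $\pi_i$. The prior density of $(\z_j^T\B)_{j\le n}$ is at least $e^{-Cn}$
times that of $N(\bm 0,cs^2\I)$, and the likelihood is at least $2^{-n}$ on the
positive orthant. So all the marginal likelihoods are at least $e^{-Cn}$. As
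likelihoods are at most one, the Kullback-Leibler divergence of $\pi_i$ from the
prior is at most $Cn$. The Gaussian transportation inequality
\citep[Section~9.2]{bakry2014} then gives $|\bm b_i|^2\le Cs^2n$. For $i\ge1$,
the vector $\bm b_i$ is independent of $\x_i$. By a union bound, with probability
tending to one,
\[
\max_{1\le i\le n}|\x_i^T\bm b_i|\le Cs\sqrt{\log n}.
\]

Under $\pi_i$, the variable $\xi=\z_i^T\B$ is log-concave, with variance at most
$Cs^2$ by \eqref{eq:bl}. The component of $\x_i$ orthogonal to the other rows
contributes to $\xi$ an independent normal summand of variance at least $cs^2$.
Hence the density $e^{-u}$ of $\xi$ satisfies $0\le u''\le C/s^2$. Since
$E_{\pi_i}u'(\xi)=0$,
\[
|u'(t)|\le Cs^{-2}E_{\pi_i}|t-\xi|\le C/r
\qquad\text{for }0\le t\le r:=s/\sqrt{\log n}.
\]
The density of $\xi$ under $\pi$ is proportional to $e^{-u}F$, so it varies by a
bounded factor on $[0,r]$. By log-concavity, it varies by at most the same factor
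on some interval of length $r$ containing its mode. It is therefore at most $C/r$
everywhere. This implies $m_i\ge cr$ and $\Var\eta_i\ge cr^2$ for every $i$.

It follows that $K_Q\le1+Cs^2/r\le Cs\sqrt{\log n}$, and
Theorem~\ref{thm:gap}(b) gives the upper bound. For the lower bound,
$E|\et|^2=|\X\bm b_0|^2+\mathrm{tr}(\X\Sg\X^T)\le Cns^2$, so $m_i\le Cs$ for some
$i$. For this $i$ we have $9\tau\ge K\ge\Var(\eta_i)/m_i\ge cs/\log n$.
\end{proof}

\paragraph{Imbalanced responses.}
Consider the intercept-only model with the flat prior and $n_1$ successes, where
$1\le n_1\le n/2$. Then $F(\beta)\sim\mathrm{Beta}(n_1,n-n_1)$. So $\Var\beta$ is
of order $1/n_1$ and $1+E|\beta|$ is of order $\log(n/n_1)$.
Theorems~\ref{thm:main} and~\ref{thm:gap}(a) give
\[
c\,\frac{n/n_1}{\log(n/n_1)}\le\tau\le\trel\le C\,\frac{n}{n_1}.
\]
For a single success and a normal prior, the conductance bound of
\citet{johndrow2019} gives a lower bound of order $\sqrt n$, up to logarithms.

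\section{Summary}
\label{sec:summary}

For every data set with a proper posterior, the warm-start mixing time of the
P\'olya-Gamma Gibbs sampler is determined, up to logarithmic factors, by the
fraction of missing information, or equivalently by the moment expression
\eqref{eq:K}. In particular, no function with bounded kurtosis has an effective
sample size much smaller than that of the slowest linear combination of the
coefficients. This justifies a diagnostic in everyday use, provided that the
chain has reached the bulk of the posterior.

Two questions remain open. The optimal power of the logarithm in the bound on
$\tmix(2,1/8)$ lies between one and two, and we have not identified it. Also,
Proposition~\ref{prop:sharp}(a) shows that regions of very small posterior
probability can make $\trel$ much larger than $\tau$. For cold starts we
therefore have only the bounds of Theorem~\ref{thm:gap}, and a matching
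description for every data set would have to take such regions into account.

\section*{Appendix}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{A.\arabic{subsection}}

\subsection{Known results used in the proofs}
\label{app:known}

\paragraph{The KLS theorem.} There is a universal constant $\psi\ge1$ such that
every log-concave probability density on $\R^p$ with covariance matrix $\Sg$
satisfies
\begin{equation}
\label{eq:kls}
\Var h\le\psi\,E\big[\nabla h^T\Sg\nabla h\big]
\end{equation}
for all locally Lipschitz, square integrable $h$. This is Theorem~1.1 of
\citet{bizeul2026}, who build on a criterion of Song and Zhang.
\citet{bala2026} obtain $\psi=25$.

\paragraph{One dimension.} A nonzero linear function $\xi$ of a random vector
with a log-concave density has a log-concave density $\rho$. If $\sigma$ is its
standard deviation, then
\begin{equation}
\label{eq:onedim}
\sup\rho\le1/\sigma,\qquad E(\xi-E\xi)^4\le C\sigma^4,\qquad E|\xi|\ge\sigma/4 .
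\end{equation}
The first two bounds are in \citet[Section~5]{lovasz2007}. The third follows from
the first, because any density $\rho$ has $E|\xi|\ge1/(4\sup\rho)$.

\paragraph{Convex potentials.} Let $\mu$ have a density proportional to $e^{-U}$,
with $U$ smooth. If $\nabla^2U$ is positive definite, then \citep{brascamp1976}
\begin{equation}
\label{eq:bl}
\Cov_\mu(\B)\preceq E_\mu(\nabla^2U)^{-1}.
\end{equation}
If $\nabla^2U\succeq\I$, then \citep[Chapter~5]{bakry2014}
\begin{equation}
\label{eq:lsi}
E_\mu\Big[g^2\log\frac{g^2}{E_\mu g^2}\Big]\le2E_\mu|\nabla g|^2,\qquad
E_\mu e^{\x^T(\B-E_\mu\B)}\le e^{|\x|^2/2}.
\end{equation}
Let $\mathcal L=\Delta-\nabla U^T\nabla$. For $\phi\in C_c^\infty(\R^p)$,
Bochner's identity states that
\begin{equation}
\label{eq:bochner}
E_\mu(\mathcal L\phi)^2=E_\mu\|\nabla^2\phi\|_{\mathrm{HS}}^2
+E_\mu\big[\nabla\phi^T(\nabla^2U)\nabla\phi\big],
\end{equation}
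where $\|\cdot\|_{\mathrm{HS}}$ is the Hilbert-Schmidt norm. For convex $U$, the
functions $\mathcal L\phi$ are dense among the mean-zero functions of $L^2(\mu)$
\citep{cordero2004}.

\paragraph{Gaussian matrices.} Let $\bm G$ be an $N\times d$ matrix of
independent standard normal entries, with $N\ge d$. With probability at least
$1-2e^{-t^2/2}$, all its singular values lie in
\begin{equation}
\label{eq:ds}
\big[\sqrt N-\sqrt d-t,\ \sqrt N+\sqrt d+t\big]
\end{equation}
\citep{davidson2001}. We also use Gordon's comparison theorem in the form given
by \citet{thramp2015}. Let $\bm v$ and $\bm u$ range over compact sets, let
$\Psi$ be continuous, and let $\bm g,\bm h$ be independent standard normal
vectors. Then for every $t$,
\begin{equation}
\label{eq:gordon}
\Pr\Big(\min_{\bm v}\max_{\bm u}\{\bm u^T\bm G\bm v+\Psi(\bm v,\bm u)\}<t\Big)
\le2\Pr\Big(\min_{\bm v}\max_{\bm u}
\{|\bm v|\bm g^T\bm u+|\bm u|\bm h^T\bm v+\Psi(\bm v,\bm u)\}\le t\Big).
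\end{equation}

\subsection{Moments and information of the P\'olya-Gamma distribution}

Bounds on $E\omega$ and $E(1/\omega)$ of the following kind also appear in
\citet{wang2018}.

\begin{lemma}
\label{lem:pg}
If $\omega\sim\mathrm{PG}(1,|\eta|)$, then
\[
\eta^2\Var\omega\le E\omega\le\frac1{\max(4,2|\eta|)},\qquad
E(1/\omega)\le8(1+|\eta|).
\]
\end{lemma}

\begin{proof}
Differentiate
$\log\cosh(\eta/2)=-\log\int e^{-\eta^2\omega/2}f_0(\omega)\,d\omega$ twice. This
gives $\eta E\omega=\frac12\tanh(\eta/2)$ and
$E\omega-\eta^2\Var\omega=\frac14\cosh^{-2}(\eta/2)>0$, which imply the first two
inequalities. For the third, integrate \eqref{eq:laplace} over $t$ and substitute
$r=\sqrt{\eta^2+2t}$:
\[
E(1/\omega)=\int_{|\eta|}^\infty\frac{r\cosh(\eta/2)}{\cosh(r/2)}\,dr
\le2\int_{|\eta|}^\infty re^{-(r-|\eta|)/2}\,dr=4|\eta|+8 .\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:bessel}
For $\et\in\R^n$, let the $\omega_i\sim\mathrm{PG}(1,|\eta_i|)$ be independent.
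Let $g(\w)$ be bounded and measurable, and put $H(\et)=E(g\mid\et)$. Then $H$ is
smooth and
\[
\sum_{i=1}^n\max(4,2|\eta_i|)\,(\partial_iH)^2\le\Var(g\mid\et).
\]
In particular, both $4|\nabla H|^2$ and $\sum_i(1+|\eta_i|)(\partial_iH)^2$ are
at most $\Var(g\mid\et)$.
\end{lemma}

\begin{proof}
Since $f_0$ has moments of all orders, we may differentiate under the integral.
This gives $\partial_iH=-\eta_i\Cov(g,\omega_i\mid\et)$. The centered $\omega_i$
are orthogonal, so Bessel's inequality gives
$\sum_i\Cov(g,\omega_i\mid\et)^2/\Var(\omega_i\mid\et)\le\Var(g\mid\et)$. Now
apply Lemma~\ref{lem:pg}.
\end{proof}

\subsection{A weighted Poincar\'e inequality}

In Lemmas~\ref{lem:trace} and~\ref{lem:hardy}, expectations refer to a
probability density $f=e^{-U}$ on $\R^p$, where $U$ is smooth with bounded
Hessian and $\nabla^2U\succeq\I$. We fix $\x\ne\bm 0$, and let $\xi=\x^T\B$ have
density $\rho$, mean $a$ and standard deviation $\sigma$. For
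$g\in C_c^\infty(\R^p)$ we put $N(g)=Eg^2+E|\nabla g|^2$. The first lemma is a
dimension-free trace inequality on hyperplanes.

\begin{lemma}
\label{lem:trace}
For every $t_0\in\R$,
\[
\rho(t_0)\,E(g^2\mid\xi=t_0)\le\frac{C\,N(g)}{\sigma+|t_0-a|}.
\]
\end{lemma}

\begin{proof}
The statement is invariant under rotations and under rescaling of $\x$, so we
may assume that $\xi=\beta_1$. We first choose a second hyperplane. Let
\[
J=\big\{t:\ |t-a|\le2\sigma,\ \ \rho(t)\ge1/(32\sigma),\ \ |t-t_0|\ge\sigma/16\big\}.
\]
By Chebyshev's inequality and $\sup\rho\le1/\sigma$, we have
$\Pr(\xi\in J)\ge1-\frac14-\frac18-\frac18=\frac12$. Hence some $t_1\in J$ has
$E(g^2\mid\xi=t_1)\le2Eg^2$. Put $\ell=|t_1-t_0|$. Then
\begin{equation}
\label{eq:t1}
\rho(t_1)\ge\rho(t_0)/32,\qquad \rho(t_0)\,\ell\le32,\qquad
\sigma+|t_0-a|\le3\sigma+\ell\le49\ell .
\end{equation}
The middle inequality holds because, by log-concavity, $\rho\ge\rho(t_0)/32$
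between $t_0$ and $t_1$.

Let $\Theta$ be the triangular map of \citet{knothe1957} that sends the density
$f(t_0,\cdot)/\rho(t_0)$ on $\R^{p-1}$ to $f(t_1,\cdot)/\rho(t_1)$. (If $p=1$,
there is no variable $\bm v$ below and the determinants equal one.) Both
densities are smooth and positive with Gaussian tails, so $\Theta$ is a $C^1$
bijection. Its Jacobian matrix $\nabla\Theta$ is triangular with positive
diagonal. For $0\le u\le1$ and $\bm v\in\R^{p-1}$, define
\[
\B_u=(1-u)\,(t_0,\bm v)+u\,(t_1,\Theta(\bm v)),\qquad d=|\B_1-\B_0| .
\]
The map $(u,\bm v)\mapsto\B_u$ is injective. By the arithmetic-geometric mean
inequality, applied to the diagonal entries, its Jacobian satisfies
\[
j(u,\bm v)=\ell\det\big((1-u)\I+u\nabla\Theta\big)\ge\ell\,(\det\nabla\Theta)^u .
\]
Strong convexity of $U$ gives
$f(\B_u)\ge f(\B_0)^{1-u}f(\B_1)^ue^{u(1-u)d^2/2}$. The change of variables
formula gives $f(\B_1)\det\nabla\Theta=f(\B_0)\rho(t_1)/\rho(t_0)$. Together with
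\eqref{eq:t1}, these yield
\begin{equation}
\label{eq:jac}
f(\B_u)\,j(u,\bm v)\ge\frac{\ell}{32}\,f(\B_0)\,e^{u(1-u)d^2/2}.
\end{equation}
Next, $d^2\int_0^1e^{-u(1-u)d^2/2}du\le2d^2\int_0^{1/2}e^{-ud^2/4}du\le8$. So by
the Cauchy-Schwarz inequality,
\[
\big(g(\B_1)-g(\B_0)\big)^2\le d^2\Big(\int_0^1|\nabla g(\B_u)|\,du\Big)^2
\le8\int_0^1|\nabla g(\B_u)|^2e^{u(1-u)d^2/2}\,du .
\]
We multiply by $f(\B_0)$, integrate over $\bm v$, and use \eqref{eq:jac} and
injectivity to get
\[
\int\big(g(\B_1)-g(\B_0)\big)^2f(\B_0)\,d\bm v\le\frac{256}{\ell}\,E|\nabla g|^2 .
\]
Also $\int g(\B_k)^2f(\B_0)\,d\bm v=\rho(t_0)E(g^2\mid\xi=t_k)$ for $k=0,1$.
Therefore
\[
\rho(t_0)E(g^2\mid\xi=t_0)\le4\rho(t_0)Eg^2+\frac{512}{\ell}E|\nabla g|^2
\le\frac{512}{\ell}N(g),
\]
and \eqref{eq:t1} completes the proof.
\end{proof}

\begin{lemma}
\label{lem:hardy}
Let $m=1+E|\xi|$ and $r=|\x|^2/m$. Then
\[
E\,\frac{g^2}{1+|\xi|}\le\frac{C\log(e+r)}{m}\,N(g).
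\]
\end{lemma}

\begin{proof}
The claim is trivial if $m\le8$, so let $m>8$. The event $|\xi|>m/8$ contributes
at most $8Eg^2/m$. For $|t|\le m/8$,
\begin{equation}
\label{eq:far}
\sigma+|t-a|\ge E|\xi-t|\ge m-1-m/8\ge3m/4 .
\end{equation}
Hence, by Lemma~\ref{lem:trace}, the event $|\xi|\le\min(r,m/8)$ contributes at
most
\[
\frac{CN(g)}{m}\int_{-r}^r\frac{dt}{1+|t|}\le\frac{C\log(e+r)}{m}N(g).
\]

It remains to treat the event $r<|\xi|\le m/8$, which is empty unless $r<m/8$. In
that case $\sigma\le|\x|\le m/2$ by \eqref{eq:bl}, so \eqref{eq:far} gives
$|\xi-a|\ge m/4$ on the event. Let $\Phi=(\xi-a)^2/(4|\x|^2)$. The second bound
in \eqref{eq:lsi} implies $Ee^\Phi\le\sqrt2$. By the variational formula for
entropy and the first bound in \eqref{eq:lsi},
\[
E(g^2\Phi)\le E\Big[g^2\log\frac{g^2}{Eg^2}\Big]+Eg^2\,\log Ee^\Phi\le2N(g).
\]
So this event contributes at most
\[
\frac1r\cdot\frac{16}{m^2}\,E\big[g^2(\xi-a)^2\big]
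\le\frac{128|\x|^2}{rm^2}N(g)=\frac{128}{m}N(g).\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:wpi}
Let $\mu$ have a density proportional to $e^{-U}$, where $U$ is smooth with
bounded Hessian and $\nabla^2U\succeq\bm B^{-1}$ for a positive definite matrix
$\bm B$. Put $m_i(\mu)=1+E_\mu|\eta_i|$ and
\[
R=\Big\|\bm B^{1/2}\Big(\sum_{i=1}^n\frac{\x_i\x_i^T}{m_i(\mu)}\Big)\bm B^{1/2}\Big\| .
\]
Then every smooth bounded $H:\R^n\to\R$ with bounded gradient satisfies
\[
\Var_\mu H(\et)\le CR\log(e+R)\,\cE_\mu(H),
\]
where $\cE_\mu$ is defined in \eqref{eq:energy}.
\end{lemma}

\begin{proof}
After a linear change of variables, $\bm B=\I$, and then
$|\x_i|^2/m_i(\mu)\le R$ for all $i$. Fix $\phi\in C_c^\infty(\R^p)$. We apply
Lemma~\ref{lem:hardy} to $\xi=\eta_i$ and $g=\x_i^T\nabla\phi$, whose gradient is
$(\nabla^2\phi)\x_i$, and sum over $i$:
\begin{align*}
E_\mu\sum_i\frac{(\x_i^T\nabla\phi)^2}{1+|\eta_i|}
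&\le C\log(e+R)\,E_\mu\sum_i
\frac{(\x_i^T\nabla\phi)^2+|(\nabla^2\phi)\x_i|^2}{m_i(\mu)}\\
&\le CR\log(e+R)\,E_\mu\big[|\nabla\phi|^2+\|\nabla^2\phi\|_{\mathrm{HS}}^2\big]\\
&\le CR\log(e+R)\,E_\mu(\mathcal L\phi)^2 .
\end{align*}
The last step is \eqref{eq:bochner}. Integration by parts and the Cauchy-Schwarz
inequality now give
\[
\big(E_\mu[H(\et)\mathcal L\phi]\big)^2
=\Big(E_\mu\sum_i\partial_iH(\et)\,\x_i^T\nabla\phi\Big)^2
\le CR\log(e+R)\,\cE_\mu(H)\,E_\mu(\mathcal L\phi)^2 .
\]
The lemma follows on letting $\mathcal L\phi$ tend to $H(\et)-E_\mu H(\et)$ in
$L^2(\mu)$.
\end{proof}

\subsection{Conditioning on a noisy observation}

Part (a) of the next lemma is known; see \citet{klartag2024}. We include its
short proof.

\begin{lemma}
\label{lem:channel}
Suppose that the law of $\B$ satisfies \eqref{eq:kls} with $\Sg=\I$. Let
$\W=\B+\sqrt L\,\bm Z$, with $\bm Z\sim N(\bm 0,\I)$ independent of $\B$, and let
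$h=h(\B)$ be square integrable.
\begin{enumerate}
\item[(a)] $\Var h\le(1+\psi/L)\,E\Var(h\mid\W)$.
\item[(b)] Let $A$ be an event determined by $\W$, with probability $q>0$. If
$\theta=(2\psi/L)\log(1/q)\le1/2$, then $(E(h\mid A)-Eh)^2\le2\theta\Var h$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a bounded function $k=k(\W)$, the function $G(\B)=E(k\mid\B)$ is smooth, and
$\nabla G=L^{-1/2}E(k\bm Z\mid\B)$.

(a) Bessel's inequality gives $|\nabla G|^2\le\Var(k\mid\B)/L$. Hence
$\Var G\le(\psi/L)(\Var k-\Var G)$, that is,
$\Var G\le\frac{\psi}{L+\psi}\Var k$. The adjoint of $k\mapsto E(k\mid\B)$ is
$h\mapsto E(h\mid\W)$, so also $\Var E(h\mid\W)\le\frac{\psi}{L+\psi}\Var h$.
This is (a).

(b) Take $k=1_A$, so that $0<G\le1$ and $EG=q$. Let $\bm e=E(\bm Z\mid A,\B)$. By
Jensen's inequality,
$e^{|\bm e|^2}\le E(e^{\bm e^T\bm Z}\mid A,\B)\le e^{|\bm e|^2/2}/G$. Therefore
$|\nabla G|^2=G^2|\bm e|^2/L\le(2/L)G^2\log(1/G)$. Using \eqref{eq:kls}, then
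Jensen's inequality under the weight $G^2/EG^2$, and then $EG^2\ge q^2$, we get
\[
\Var G\le\frac{2\psi}{L}E\Big[G^2\log\frac1G\Big]
\le\frac{2\psi}{L}\,EG^2\,\log\frac{EG}{EG^2}\le\theta\,(\Var G+q^2).
\]
So $\Var G\le2\theta q^2$. Since $E(h\mid A)-Eh=\Cov(h,G)/q$, the claim follows.
\end{proof}

\subsection{A lower bound on the mixing time}

\begin{lemma}
\label{lem:lower}
Let $G\in L^2(\pi)$ and $a\in\R$ satisfy $\pi(G\ge a)\ge1/2$ and
$\pi(G\le a-1/4)\ge1/4$. Then $\tmix(2,1/8)\ge1/(256\,\cD(G))$.
\end{lemma}

\begin{proof}
Let $k=\tmix(2,1/8)$. The law $\nu=\pi(\cdot\mid G\ge a)$ is $2$-warm, so
$\nu P^k(G\le a-1/4)\ge1/8$. Write $G_j$ for the value of $G$ at time $j$ in the
stationary chain. Then $\Pr(G_0\ge a,\,G_k\le a-1/4)\ge1/16$, and by
reversibility $E(G_0-G_k)^2\ge2\cdot\frac1{16}\cdot\frac1{16}$. On the other
hand, $1-\lambda^k\le k(1-\lambda)$ on $[0,1]$, so
$E(G_0-G_k)^2=2E[G(G-P^kG)]\le2k\,\cD(G)$.
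\end{proof}

\subsection{A result on Gaussian designs}

\begin{lemma}
\label{lem:design}
In the setting of Corollary~\ref{cor:flat}, let the covariates be standard normal
and let $\B^*$ lie along the first axis. There is $a=a(\varrho,\vartheta)\in(0,1)$
such that, with probability tending to one:
\begin{enumerate}
\item[(i)] $\|\X\|^2\le9n$;
\item[(ii)] $\sum_{i\in S}\x_i\x_i^T\succeq an\I$ for every set $S$ of at least
$(1-a)n$ indices;
\item[(iii)] $\sum_i(-\z_i^T\B)_+\ge an|\B|$ for every $\B\in\R^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For large $n$ we have $p\le n/2$. Apply \eqref{eq:ds} with $t=\sqrt n/10$. This
gives (i). For $a\le0.01$ it also shows that (ii) fails for a given $S$ with
probability at most $2e^{-n/200}$. If $a$ is small enough, there are at most
$e^{n/400}$ such sets, and (ii) follows.

For (iii), the matrix with rows $\z_i^T$ has a first column $\bm V$ of
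independent copies of $V$. Its remaining columns form a standard normal matrix
$\bm G$ independent of $\bm V$. For a unit vector $\B=(b_1,\bm v)$,
\[
\sum_i(-\z_i^T\B)_+=\max_{\bm u\in[0,1]^n}\{-\bm u^T\bm G\bm v-b_1\bm u^T\bm V\}.
\]
We apply \eqref{eq:gordon} conditionally on $\bm V$, separately for each sign of
$b_1=\pm(1-|\bm v|^2)^{1/2}$, and write $b_2=|\bm v|$. It is then enough to show
that, with probability tending to one,
\begin{equation}
\label{eq:aux}
\min_{b_1^2+b_2^2=1,\ b_2\ge0}\ \max_{\bm u\in[0,1]^n}
\big\{\bm u^T(b_2\bm g-b_1\bm V)-b_2|\bm h||\bm u|\big\}>an .
\end{equation}
Put $\zeta_b=b_2Z-b_1V$. We have $\|(\zeta_b)_+\|_2>b_2\sqrt\varrho$ for all $b$
on the half circle. For $b_2>0$ this is the assumption $\varrho<\varrho_*$, and
for $b_2=0$ it holds because $V$ takes both signs. By Dini's theorem and
compactness, there are $A<\infty$ and $\alpha>0$ such that
$\bar\zeta_b=\min((\zeta_b)_+,A)$ satisfies
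$\|\bar\zeta_b\|_2\ge b_2\sqrt\varrho+\alpha$ for all $b$.

Let $\bar{\bm\zeta}_b$ be the vector with entries $\min((b_2g_i-b_1V_i)_+,A)$,
and choose $\bm u=\bar{\bm\zeta}_b/A$. The expression in braces in
\eqref{eq:aux} is then at least
$|\bar{\bm\zeta}_b|(|\bar{\bm\zeta}_b|-b_2|\bm h|)/A$. By the uniform law of
large numbers, $|\bar{\bm\zeta}_b|/\sqrt n\to\|\bar\zeta_b\|_2$ in probability,
uniformly in $b$. Also $|\bm h|/\sqrt n\to\sqrt\varrho$ in probability. So
\eqref{eq:aux} holds for any $a\le\alpha^2/(2A)$.
\end{proof}

\end{document}
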